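\documentclass[a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\setlist[enumerate]{label={\textup{(\textit{\alph*})}},itemsep=0pt}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmAone}{Theorem A.1}
\newtheorem*{thmAtwo}{Theorem A.2}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{probA}{Problem A}
\newtheorem*{probB}{Problem B}
\newtheorem*{rem}{Remark}
\newcommand{\dist}{\operatorname{dist}}
\title{Elementary Proofs for Integration and\\ Differentiation on Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g$ map the unit disc conformally onto a bounded convex domain. Using deep results on Fock-type spaces, Avelin recently found all invariant subspaces of $T_gf=\int_a^z fg'$ on $H^p$, where $|a|<1$ and $0<p<\infty$. We derive his theorem from Harnack's inequality and a geometric series. We also give short proofs of his two companion theorems, on integration from a boundary point and on residual subspaces for differentiation, and we remove the curvature hypothesis from both.
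\end{abstract}

\section{Introduction}

This note simplifies the solutions given in \cite{Av} to two problems. Throughout, $U$ is the unit disc, $T$ is its boundary, $A$ is the disc algebra, and $g$ is a conformal map of $U$ onto a bounded convex domain $\Omega$. An \emph{invariant subspace} is always closed, nonzero and proper.

\begin{probA}
Given $a\in\bar U$, describe the invariant subspaces of the operator
\[
(T_gf)(z)=\int_a^z f(\zeta)g'(\zeta)\,d\zeta
\]
on the Hardy space $H^p$. For $a\in T$, the integral means the primitive of $fg'$ that tends to $0$ at $a$.
\end{probA}

\begin{probB}
Let $A^\infty$ be the Fr\'echet space of functions all of whose derivatives lie in $A$, and let $D_gf=f'/g'$. Describe the \emph{residual} subspaces of $A^\infty$, meaning the invariant subspaces on which $D_g-\lambda I$ is invertible for every $\lambda\in\mathbb C$.
\end{probB}

Aleman and Korenblum solved Problem~A for $g(z)=z$ in \cite{AK2}, and the analogue of Problem~B on an interval in \cite{AK1}. An abstract theory of such pairs of operators is due to Aleman and Bergman \cite{AB}. The main theorem of Avelin \cite{Av} settles Problem~A for interior points.

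\begin{thmAone}
Let $0<p<\infty$, $a\in U$ and $B_a(z)=(z-a)/(1-\bar az)$.
\begin{enumerate}
\item $T_g$ is compact on $H^p$, and its spectrum is $\{0\}$.
\item Each $B_a^nH^p$, $n\ge1$, is invariant for $T_g$.
\item These are the only invariant subspaces.
\end{enumerate}
\end{thmAone}

The proof in \cite{Av} passes to a Smirnov space with the help of $A_\infty$ weights and identifies its dual by the Lutsenko--Yulmukhametov theorem \cite{LY}. It then applies the theorem of Aleman, Baranov, Belov and Hedenmalm \cite{ABBH} on the backward shift in Fock-type spaces, and transfers the conclusion back to $H^p$. Our proof uses none of this, and no duality. It treats all $p$ at once.

We use convolution along segments. Up to a differentiation this is the Duhamel product of Wigley \cite{W1,W2}, who determined its invertible elements among all holomorphic functions on a star-shaped domain, and in $H^p$ of the disc for $p\ge1$. Applying it to the integration operator is a familiar idea; see \cite{GGS}, and the account of Tkachenko's work in \cite{IM}. The obstacle here is that a zero of order $n$ makes one convolve with $f^{(n+1)}$, which is not in $H^p$ in general. What we add is the observation that this convolution is nevertheless a strict contraction on functions with a zero of sufficiently high order.

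For $a\in T$ and $t\ge0$ put
\[
S_a^t(z)=\exp\Big\{-t\,\frac{a+z}{a-z}\Big\}.
\]
The spectrum $\sigma(\Theta)$ of an inner function is the set of $c\in\bar U$ with $\liminf_{z\to c}|\Theta(z)|=0$. It consists of the closure of the zero set and the support of the singular measure. For compact $K\subset T$, let $A_K^\infty$ consist of the $f\in A^\infty$ that are \emph{flat} on $K$, that is, vanish there with all derivatives. A nonempty compact null set $K$ is a \emph{Carleson set} if the lengths $\ell_j$ of its complementary arcs satisfy $\sum\ell_j\log\ell_j>-\infty$. In that case $A_K^\infty\ne0$ \cite{TW}.

\begin{thmAtwo}
Let $1\le p<\infty$ and $a\in T$, and assume $g'\in H^q$, where $1/p+1/q=1$.
\begin{enumerate}
\item $T_g$ is compact on $H^p$, and its spectrum is $\{0\}$.
\item Each $S_a^tH^p$, $t>0$, is invariant for $T_g$.
\item These are the only invariant subspaces.
\end{enumerate}
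\end{thmAtwo}

\begin{thmB}
Assume that $\partial\Omega$ is of class $C^\infty$.
\begin{enumerate}
\item $D_g$ is continuous on $A^\infty$.
\item If $K$ is a Carleson set and $S$ is a singular inner function with $\sigma(S)\subset K$, then $SA_K^\infty$ is invariant for $D_g$.
\item Each $S_a^tA_a^\infty$, with $a\in T$ and $t\ge0$, is residual.
\item These are the only residual subspaces.
\end{enumerate}
\end{thmB}

In \cite{Av} these two theorems are proved for Jordan domains whose boundary has positive curvature and is of class $C^2$ or $C^\infty$, respectively. Such domains are convex. By the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{P}, a $C^2$ boundary gives $g'\in A$, and a $C^\infty$ boundary gives $g',1/g'\in A^\infty$. The statements above therefore contain those of \cite{Av}.

For these two theorems we keep the plan of \cite{AK2} and \cite{Av}, which is to reach Beurling's theorem by way of Hadamard's. We also borrow from \cite{Av} the device of integrating from the point where $\operatorname{Re}\lambda z$ is largest. However, we apply Hadamard's theorem to one scalar inequality, and do not sum a series in a space of entire functions. Nearly invariant subspaces and the curvature estimates then become unnecessary.

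Section~\ref{sec:ex} contains a growth estimate and all parts of the theorems except the last part of each. Section~\ref{sec:int} finishes Theorem~A.1, and needs from Section~\ref{sec:ex} only the material up to Proposition~\ref{prop:int}. Section~\ref{sec:bd} finishes Theorems~A.2 and~B, apart from a lemma on entire functions that is proved in Section~\ref{sec:mean}. Standard facts on Hardy spaces and conformal maps are taken from \cite{D} and \cite{P}.

\section{The Standard Invariant Subspaces}\label{sec:ex}

Add a constant to $g$ so that $0\in\Omega$, and so that $g(a)=0$ if $a\in U$. By Carath\'eodory's theorem, $g$ is a homeomorphism of $\bar U$ onto $\bar\Omega$. We identify a function $f$ on $\Omega$ with $f\circ g$. Then $D_g$ becomes $Df=f'$, and $T_g$ becomes
\[
(Vf)(z)=\int_b^zf(\zeta)\,d\zeta,\qquad b=g(a).
\]
The space $H^p$ becomes the space of holomorphic $f$ on $\Omega$ for which $|f|^p$ has a least harmonic majorant $u_f$. We use the equivalent (quasi-)norm $\|f\|_p=u_f(0)^{1/p}$; see \cite[Chapter 10]{D}. For $a\in U$, the space $B_a^nH^p$ becomes $z^nH^p$.

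Let $A^k(\Omega)$ be the Banach algebra of holomorphic functions whose derivatives of order at most $k$ extend continuously to $\bar\Omega$, and let $A(\Omega)=A^0(\Omega)$. Polynomials are dense in $A^k(\Omega)$: approximate $f$ by $f(rz)$, $r<1$, and use Runge's theorem. Since $A$ is dense in $H^p$, they are dense in $H^p$ too.

Put $d=\operatorname{diam}\Omega$, $\delta=\dist(0,\partial\Omega)$ and $\gamma=2d/\delta$. By convexity,
\begin{equation}\label{cone}
(1-s)z+sw\in\Omega\qquad(z\in\bar\Omega,\ |w|<\delta,\ 0<s\le1).
\end{equation}

\begin{lem}\label{lem:growth}
If $f\in H^p$, $z\in\bar\Omega$ and $0<s\le t\le1$, then
\begin{align}
|f((1-s)z)|^p&\le(t/s)^\gamma\,u_f((1-t)z),\label{harnack}\\
|f^{(j)}((1-s)z)|&\le C_j\,s^{-j-\gamma/p}\|f\|_p\qquad(j\ge0),\label{growth}
\end{align}
where the constants $C_j$ depend only on $j$, $p$ and $\Omega$.
\end{lem}

\begin{proof}
We may assume $f\ne0$. Harnack's inequality gives $|\nabla\log u_f(w)|\le2/\dist(w,\partial\Omega)$. By \eqref{cone}, therefore, $|\frac{d}{ds}\log u_f((1-s)z)|\le\gamma/s$, and integration yields \eqref{harnack}. Taking $t=1$ gives \eqref{growth} for $j=0$. By \eqref{cone} again, the disc of radius $\delta s/2$ about $(1-s)z$ lies in $(1-s/2)\Omega$, so Cauchy's estimate gives the other cases.
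\end{proof}

For holomorphic functions $h$ and $f$ on $\Omega$, write
\[
(h*f)(z)=z\int_0^1h(sz)f((1-s)z)\,ds.
\]
When $b=0$ we have
\begin{equation}\label{conv}
\frac{z^j}{j!}*f=f*\frac{z^j}{j!}=V^{j+1}f,\qquad h*Vf=V(h*f).
\end{equation}
Both identities follow from $\frac{z^i}{i!}*\frac{z^j}{j!}=\frac{z^{i+j+1}}{(i+j+1)!}$ by expanding in Taylor series near $0$.

The compactness in the next proposition is a case of a theorem of Aleman and Cima \cite{AC}, but here it has a quick direct proof.

\begin{prop}\label{prop:int}
Parts \textup{(\textit a)} and \textup{(\textit b)} of Theorem~A.1 hold.
\end{prop}

\begin{proof}
Put $(V_kf)(z)=(Vf)((1-2^{-k})z)$. Each $V_k$ is compact by Montel's theorem. By \eqref{harnack},
\[
|(V_{k+1}f-V_kf)(z)|^p=\Big|z\int_{2^{-k-1}}^{2^{-k}}f((1-s)z)\,ds\Big|^p\le 2^\gamma(2^{-k}d)^p\,u_f((1-2^{-k})z).
\]
The right side is harmonic in $z$, so $\|V_{k+1}-V_k\|\le2^{\gamma/p}2^{-k}d$. Hence $V_k\to V$ in norm, and $V$ is compact.

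For $j\ge\gamma/p$, \eqref{growth} and \eqref{conv} give $\|V^{j+1}f\|_\infty\le C_0d^{j+1}\|f\|_p/j!$. Thus $\sum\lambda^jV^j$ converges for every $\lambda$. Finally, $V$ raises the order of vanishing at $0$ by exactly one. It is therefore not onto, so its spectrum is $\{0\}$, and it preserves each $z^nH^p$.
\end{proof}

For any $b\in\bar\Omega$, repeated integration along a segment gives
\begin{equation}\label{cauchy}
(V^{j+1}f)(z)=\frac1{j!}\int_b^z(z-\zeta)^jf(\zeta)\,d\zeta\qquad(f\in A(\Omega),\ z\in\bar\Omega).
\end{equation}
In particular, $V^j$ has norm at most $d^j/j!$ on $A(\Omega)$.

\begin{prop}\label{prop:bd}
Under the hypotheses of Theorem~A.2, $T_g$ maps $H^p$ boundedly into $A$, and
\begin{equation}\label{iff}
f\in S_a^tH^p\iff T_gf\in S_a^tH^p\qquad(f\in H^p,\ t\ge0).
\end{equation}
Parts \textup{(\textit a)} and \textup{(\textit b)} of that theorem hold.
\end{prop}

\begin{proof}
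Since $\|fg'\|_1\le C\|f\|_p$, the first claim follows from Hardy's inequality. So $T_g$ differs from the operator of Proposition~\ref{prop:int} by a bounded operator of rank one, and it is compact. By \eqref{cauchy} its spectrum is $\{0\}$.

For \eqref{iff} we work in $U$, with $S=S_a^t$ and $F=T_gf$. We use the classical radial test \cite[Lemma 3.1]{AK2}: a function $h\in H^p$ lies in $SH^p$ if and only if
\[
\limsup_{r\to1-}\,(1-r)\log|h(ra)|\le-2t.
\]
Note that $S(ra)=e^{-t(1+r)/(1-r)}$ decreases with $r$. If $f\in SH^p$, then $F'=S\phi$ with $\phi\in H^1$. The Fej\'er--Riesz inequality gives
\[
|F(ra)|\le S(ra)\int_r^1|\phi(xa)|\,dx\le CS(ra),
\]
so $F$ passes the test. Conversely, if $F\in SH^p$, then $F=S\phi$ with $\phi\in H^\infty$. Differentiation gives $|F'(ra)|\le C(1-r)^{-2}S(ra)$. By Koebe's distortion theorem $|g'(ra)|\ge c(1-r)$, so $f=F'/g'$ passes the test.
\end{proof}

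The converse half of \eqref{iff} is essentially a case of Caughran's theorem \cite{C}, and \eqref{TW} below goes back to \cite{TW}.

\begin{prop}\label{prop:smooth}
Parts \textup{(\textit a)--(\textit c)} of Theorem~B hold, and for $S$ and $K$ as in \textup{(\textit b)},
\begin{equation}\label{TW}
SA_K^\infty=A_K^\infty\cap SH^2.
\end{equation}
\end{prop}

\begin{proof}
(\textit a) This holds because $g',1/g'\in A^\infty$. For the same reason, our identification carries $A^\infty$ isomorphically onto $A^\infty(\Omega)=\bigcap_kA^k(\Omega)$ and preserves flatness.

(\textit b) We work in $U$. By Taylor's formula, each derivative of a function in $A_K^\infty$ is $O(\dist(z,K)^N)$ for every $N$. If $\tau$ is the singular measure of $S$, then
\[
L(z)=\frac{S'(z)}{S(z)}=-\int_K\frac{2w\,d\tau(w)}{(w-z)^2}.
\]
Hence each derivative of $L$ and of $S$ on $\bar U\setminus K$, and each derivative of $1/S$ on $T\setminus K$, is $O(\dist(z,K)^{-N})$ for some $N$. So multiplication by $L$ and by $S$ preserves $A_K^\infty$. Also, if $F\in A_K^\infty\cap SH^2$, then $F/S$ is an $H^2$ function whose boundary values are smooth and flat on $K$, so $F/S\in A_K^\infty$. This proves \eqref{TW}, which shows that $SA_K^\infty$ is closed. It is nonzero and proper, and it is invariant because $D_g(Sf)=S(f'+Lf)/g'$.

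(\textit c) We work in $\Omega$. The space $S_a^tA_a^\infty$ contains no $e^{\lambda z}$, so $D-\lambda I$ is injective on it. The continuous map $f\mapsto e^{\lambda z}V(e^{-\lambda z}f)$ is a right inverse of $D-\lambda I$. It preserves $S_a^tA_a^\infty$ by \eqref{iff} and \eqref{TW}.
\end{proof}

\section{Interior Base Points}\label{sec:int}

\begin{proof}[Proof of Theorem~A.1\textup{(\textit c)}]
Here $b=0$. Let $Y\subset H^p$ be invariant for $V$, and let $n$ be the least order of vanishing at $0$ of its members. Then $Y\subset z^nH^p$, and we shall prove equality. Choose $f\in Y$ with $f^{(n)}(0)=1$ and put $\varphi=f^{(n+1)}$, so that $f=z^n/n!+V^{n+1}\varphi$. By \eqref{conv},
\begin{equation}\label{key}
V^{n+1}(h+h*\varphi)=h*f\in Y\qquad\text{for every polynomial }h.
\end{equation}
By \eqref{growth}, there are $C$ and $N$ such that $|\varphi((1-s)z)|\le Cs^{-N}$ for $z\in\bar\Omega$ and $0<s\le1$.

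Let $\rho(z)=\inf\{r>0\colon z\in r\Omega\}$ be the Minkowski functional of $\Omega$. It satisfies $\rho(sz)=s\rho(z)$ for $s\ge0$, and $|z|/d\le\rho(z)\le|z|/\delta$. Fix an integer $m>N+Cd$ and give $X=z^mA(\Omega)$ the norm
\[
\|h\|=\sup_{z\in\bar\Omega\setminus\{0\}}\frac{|h(z)|}{\rho(z)^m}.
\]
This is equivalent to $\|h/z^m\|_\infty$. Thus $X$ is a Banach space, continuously contained in $H^p$, and the polynomials in $X$ are dense in it. For $h\in X$ and $z\in\bar\Omega$,
\[
|(h*\varphi)(z)|\le d\int_0^1\|h\|\,s^m\rho(z)^m\cdot Cs^{-N}\,ds=\frac{Cd}{m-N+1}\,\|h\|\,\rho(z)^m,
\]
and $h*\varphi$ is continuous on $\bar\Omega$ by dominated convergence. So $h\mapsto h*\varphi$ is an operator on $X$ of norm less than $1$. By the geometric series, $h\mapsto h+h*\varphi$ is an automorphism of $X$.

Since $Y$ is closed, \eqref{key} now gives $V^{n+1}X\subset Y$. Hence $Y$ contains $z^j$ for all $j>m+n$, and so it contains $z^{m+n+1}H^p$. It also contains $f,Vf,\dots,V^mf$, which vanish at $0$ to the exact orders $n,n+1,\dots,n+m$. These functions span $z^nH^p$ modulo $z^{m+n+1}H^p$. Therefore $Y=z^nH^p$.
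\end{proof}

\begin{rem}
Convexity was needed only for \eqref{cone}. Theorem~A.1 thus remains true for every bounded Jordan domain that is star-shaped with respect to all points of some disc centred at $g(a)$.
\end{rem}

\section{Boundary Base Points and Differentiation}\label{sec:bd}

Both remaining assertions come from Theorem~\ref{thm:mult} below. Its proof uses the following weak form of Nevanlinna's lemma on the logarithmic derivative, which is verified in Section~\ref{sec:mean}.

\begin{lem}\label{lem:log}
Let $\Phi$ be entire, and let $E\not\equiv0$ be entire of exponential type. If
\[
|\lambda\Phi(\lambda)|\le C\big(1+|E'(\lambda)/E(\lambda)|\big)
\]
whenever $|\lambda|\ge1$ and $E(\lambda)\ne0$, then $\Phi(0)=0$.
\end{lem}

\begin{thm}\label{thm:mult}
Let $k\ge0$ and $f\in A^{k+1}(\Omega)$. Suppose that $\lambda\mapsto u_\lambda$ is an entire $A^k(\Omega)$-valued function with $(D-\lambda I)u_\lambda=f$ for all $\lambda$. Then $zu_0$ lies in the closed linear span of the $u_\lambda$ in $A^k(\Omega)$.
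\end{thm}

\begin{proof}
The equation shows that $u_\lambda\in A^{k+1}(\Omega)$. For $|\lambda|\ge1$, let $w_\lambda$ be a point of $\bar\Omega$ at which $\operatorname{Re}\lambda z$ is largest, and write
\[
u_\lambda=c_\lambda e^{\lambda z}+r_\lambda,
\]
with the constant $c_\lambda$ chosen so that $r_\lambda^{(k+1)}(w_\lambda)=0$. Since $(D-\lambda I)r_\lambda=f$,
\[
r_\lambda^{(k+1)}(z)=\int_{w_\lambda}^ze^{\lambda(z-\zeta)}f^{(k+1)}(\zeta)\,d\zeta.
\]
On the segment $[w_\lambda,z]$ the exponential has modulus at most $1$, so $\|r_\lambda^{(k+1)}\|_\infty\le d\|f^{(k+1)}\|_\infty$. Using $r_\lambda^{(j)}=(r_\lambda^{(j+1)}-f^{(j)})/\lambda$ for $j=k,\dots,0$, we find that $r_\lambda$ is $O(1/|\lambda|)$ in $A^k(\Omega)$.

Let $\mu\ne0$ be a bounded functional on $A^k(\Omega)$ that annihilates every $u_\lambda$. Put
\[
E(\lambda)=\mu(e^{\lambda z}),\qquad\Phi(\lambda)=\mu(zu_\lambda).
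\]
Both functions are entire, and $E$ is of exponential type. Also $E\not\equiv0$, because $E^{(j)}(0)=\mu(z^j)$ and the polynomials are dense. We have
\[
0=c_\lambda E(\lambda)+\mu(r_\lambda),\qquad\Phi(\lambda)=c_\lambda E'(\lambda)+\mu(zr_\lambda).
\]
Eliminating $c_\lambda$ gives $\Phi(\lambda)=\mu(zr_\lambda)-\mu(r_\lambda)E'(\lambda)/E(\lambda)$. By Lemma~\ref{lem:log}, $\mu(zu_0)=0$. The Hahn--Banach theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~A.2\textup{(\textit c)}]
Let $Y\subset H^p$ be invariant for $V$, and let $Y_0\subset Y$ be the closure of $V^3Y$. If $h\in Y$, then $f=V^2h\in A^1(\Omega)$. By \eqref{cauchy}, the series
\[
u_\lambda=\sum_{j\ge0}\lambda^jV^{j+3}h
\]
defines an entire $A(\Omega)$-valued function. It satisfies $(D-\lambda I)u_\lambda=f$ and $u_\lambda\in Y_0$. Theorem~\ref{thm:mult} with $k=0$ gives $zV^3h\in Y_0$. Thus $Y_0$ is preserved by multiplication by $z$, hence by every function in $A(\Omega)$, and in particular by $g^{-1}$. As $Y_0\ne0$, Beurling's theorem gives $Y_0=\Theta H^p$ with $\Theta$ inner.

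We identify $\Theta$ by a moment argument, as in \cite[Lemma 4.5]{Av}. Let $c\in\sigma(\Theta)$ and $w=g(c)$, and fix $F\ne0$ in $V^3Y$. Every function in $Y_0\cap A(\Omega)$ is $\Theta$ times a bounded function, and so vanishes at $w$. Applying this to $V^{j+1}F$, we get from \eqref{cauchy}
\[
\int_b^w(w-\zeta)^jF(\zeta)\,d\zeta=0\qquad(j\ge0).
\]
If $w\ne b$, then $F=0$ on $[b,w]$ by Weierstrass' approximation theorem. This segment either meets $\Omega$ in an interval or is an arc of $\partial\Omega$, and in both cases $F\equiv0$, a contradiction. Hence $\sigma(\Theta)\subset\{a\}$, so $Y_0=S_a^tH^p$ for some $t\ge0$.

We now have $V^3Y\subset S_a^tH^p\subset Y$. Three applications of \eqref{iff} give $Y=S_a^tH^p$, and $t>0$ since $Y$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem~B\textup{(\textit d)}]
Let $Y\subset A^\infty(\Omega)$ be residual. We first show that $zY\subset Y$. Given $y\in Y$, put $f=y'$, and let $u_\lambda$ be the solution in $Y$ of $(D-\lambda I)u_\lambda=f$. Then $u_0=y$ and
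\[
u_\lambda=v_\lambda+c(\lambda)e^{\lambda z},\qquad v_\lambda(z)=e^{\lambda z}\int_0^ze^{-\lambda\zeta}f(\zeta)\,d\zeta,
\]
where $\lambda\mapsto v_\lambda$ is entire in every $A^k(\Omega)$. For any $\lambda_0$ we have $e^{\lambda_0z}\notin Y$, so some continuous functional $\nu$ on $A^\infty(\Omega)$ annihilates $Y$ but not $e^{\lambda_0z}$. Near $\lambda_0$ we then have $c(\lambda)=-\nu(v_\lambda)/\nu(e^{\lambda z})$. Thus $c$ is entire, and Theorem~\ref{thm:mult} puts $zy$ in the $A^k(\Omega)$-closure of $Y$ for every $k$. Hence $zy\in Y$.

Since $Y$ is closed and proper, its closure in some $A^k(\Omega)$ is proper. That closure is an ideal, because the polynomials are dense, so it is annihilated by a character $\chi$. The point $b=\chi(z)$ lies in $\bar\Omega$, as $z-b$ is not invertible. By density of the polynomials, $\chi$ is evaluation at $b$. Because $DY\subset Y$, all members of $Y$ are flat at $b$. As $Y\ne0$, it follows that $b=g(a)$ with $a\in T$.

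Let $V$ be integration from $b$. Then $VD=I$ on $Y$ and $DY=Y$, so $VY=Y$. By Theorem~A.2, the $H^2$-closure of $Y$ is $S_a^tH^2$ for some $t\ge0$. By \eqref{TW}, $Y\subset S_a^tA_a^\infty$.

Conversely, let $f\in S_a^tA_a^\infty$ and $k\ge0$. By part (\textit b), $f^{(k+1)}\in S_a^tH^2$, so $f^{(k+1)}$ is the $H^2$-limit of a sequence $y_j\in Y$. By Proposition~\ref{prop:bd}, $V^{k+1}$ is bounded from $H^2$ to $A^k(\Omega)$. Hence the functions $V^{k+1}y_j\in Y$ converge in $A^k(\Omega)$ to $V^{k+1}f^{(k+1)}=f$. Since $k$ is arbitrary, $f\in Y$.
\end{proof}

\section{A Mean Value Estimate}\label{sec:mean}

\begin{proof}[Proof of Lemma~\ref{lem:log}]
Let $\lambda_n$ be the nonzero zeros of $E$, repeated according to multiplicity. By Hadamard's theorem, $\sum|\lambda_n|^{-2}<\infty$ and
\[
\frac{E'(\lambda)}{E(\lambda)}=c+\frac m\lambda+\sum_n\frac{\lambda}{\lambda_n(\lambda-\lambda_n)}
\]
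for some constants $c$ and $m$. On the annulus $R<|\lambda|<2R$, where $R\ge1$, we therefore have
\[
|\Phi(\lambda)|\le\frac{C'}R+C\sum_n\frac1{|\lambda_n|\,|\lambda-\lambda_n|}.
\]
The area mean of $1/|\lambda-w|$ over the annulus is at most $20/(R+|w|)$. Indeed, for $|w|\le4R$ the annulus lies in the disc $|\lambda-w|<6R$, over which the integral is $12\pi R$. For $|w|>4R$ we have $|\lambda-w|\ge|w|/2$. Since the area mean of $\Phi$ over the annulus is $\Phi(0)$,
\[
|\Phi(0)|\le\frac{C'}R+20C\sum_n\frac1{|\lambda_n|(R+|\lambda_n|)}.
\]
The right side tends to $0$ as $R\to\infty$, by dominated convergence.
\end{proof}

\end{document}
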